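\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sB}{\mathscr B}
\newcommand{\NB}{\mathscr N(\mathscr B,\mathscr B')}
\newcommand{\NO}{\mathscr N(\mathscr O,\mathscr E)}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf On partly normal numbers: exact decay rates\\ for signed measures and null series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pramanik and Zhang proved that the set $\NO$ of numbers normal in all odd bases and in no even base carries a measure with Fourier decay $(\log\log|n|)^{-1+\kappa}$, and deduced that it is a set of multiplicity. We determine the exact decay available for real or complex measures on this set, and for trigonometric series that converge to zero off it. Both rates are much faster than any positive measure allows.

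Let $\phi$ be positive and non-increasing. The set $\NO$ carries a non-zero real or complex measure with decay $\phi$ if and only if $\phi(n)$ is not $O(\exp(-c\sqrt{\log\log n}))$ for any $c>0$. The measure can be taken arbitrarily close in total variation to a probability measure. A non-trivial trigonometric series with coefficients $O(\phi(|n|))$ can converge to zero off $\NO$ if and only if $\phi(n)=n^{-o(1)}$. Both criteria hold for every compatible choice of non-empty sets of normal and non-normal bases. If normality is required in no base, the first criterion is unchanged, while the critical exponent in the second jumps from $0$ to $1/2$.
\end{abstract}

\tableofcontents

\section{Introduction}

A real number is \emph{normal} in an integer base $b\ge2$ if, for each $k$, all blocks of $k$ digits occur in its base $b$ expansion with limiting frequency $b^{-k}$. It is \emph{absolutely normal} if this happens in every base, and \emph{absolutely non-normal} if it happens in none. By Borel's theorem, Lebesgue-almost every number is absolutely normal. Kahane and Salem \cite{KS} asked whether the non-normal numbers are also null for every \emph{Rajchman measure}, that is, every measure whose Fourier coefficients tend to zero. Lyons \cite{Ly} showed that they are not.

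The question belongs to the uniqueness theory of trigonometric series. Write $\T=\mathbb R/\Z$ and $e(x)=e^{2\pi ix}$. A set $E\subseteq\T$ is a \emph{set of multiplicity} if there is a series
\begin{equation}\label{series}
\sum_{n\in\Z}a_ne(nx),
\end{equation}
not identically zero, whose symmetric partial sums tend to zero at every point outside $E$. Every set carrying a non-zero Rajchman measure is of this kind. This article answers two quantitative questions about a set defined by normality in some bases and non-normality in others.
\begin{gather}
\text{\em How fast can the Fourier coefficients of a complex measure on the set decay?}\label{Q1}\\
\text{\em How fast can the $a_n$ decay in a series that witnesses its multiplicity?}\label{Q2}
\end{gather}

\subsection{Definitions on normality and decay}

For $\sB,\sB'\subseteq\{2,3,\dots\}$, let $\NB$ consist of the $x\in\T$ that are normal in every base of $\sB$ and in no base of $\sB'$. Write $r\sim b$ if $\log r/\log b$ is rational. Such bases have the same normal numbers \cite{Sch}. The pair $(\sB,\sB')$ is \emph{compatible} if $r\not\sim b$ for all $r\in\sB$ and $b\in\sB'$. An example is the pair $(\mathscr O,\mathscr E)$ of odd and even bases. Throughout the article,
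\[
(\sB,\sB')\text{ is compatible and }\sB'\ne\emptyset .
\]

A \emph{rate} is a non-increasing function $\phi:\{0,1,2,\dots\}\to(0,1]$. We call $E$ a \emph{set of $\phi$-multiplicity} if the series \eqref{series} in the definition above can be chosen with $a_n=O(\phi(|n|))$. A complex measure $\mu$ is \emph{carried by} $E$ if $|\mu|(\T\setminus E)=0$. Its total variation norm is $\|\mu\|$, and $\widehat\mu(n)=\int e(-nx)\,d\mu(x)$.

\subsection{Statement of the main results}

Pramanik and Zhang \cite[Theorem 1.1]{PZ1} found a probability measure on $\NO$ with decay $(\log\log|n|)^{-1+\kappa}$ for every $\kappa>0$. In \cite{PZ2} they obtained Rajchman probability measures for all compatible pairs, with decay $1/\log\log\log|n|$ in the absolutely non-normal case. On the other hand, the criterion of Davenport, Erd\H os and LeVeque \cite{DEL} shows that a probability measure with decay $(\log\log|n|)^{-1-\kappa}$ is carried by the absolutely normal numbers; see \cite{PVZZ}.

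Our first theorem answers \eqref{Q1}. It shows that this obstruction disappears once an arbitrarily small negative part is allowed, and it identifies the obstruction that takes its place.

\begin{theorem}\label{thmA}
Let $\phi$ be a rate. The set $\NB$ carries a non-zero complex measure $\mu$ with $\widehat\mu(n)=O(\phi(|n|))$ if and only if
\begin{equation}\label{condA}
\liminf_{n\to\infty}\frac{\log(1/\phi(n))}{\sqrt{\log\log n}}=0 .
\end{equation}
More precisely:
\begin{enumerate}[(a)]
\item If \eqref{condA} holds and $\eps\in(0,1)$, then $\NB$ carries a real measure $\mu$ of total mass $1$ and a probability measure $\nu$ such that $\|\mu-\nu\|\le\eps$ and
\[
|\widehat\mu(n)|\le\phi(|n|)\quad(n\ne0),\qquad
|\widehat\nu(n)|\le\frac1{\log\log|n|}\quad(|n|\ge3).
\]
\item If \eqref{condA} fails, every complex measure $\mu$ with $\widehat\mu(n)=O(\phi(|n|))$ is carried by the absolutely normal numbers.
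\end{enumerate}
\end{theorem}

For instance, $\widehat\mu(n)$ can be $O((\log\log|n|)^{-A})$ for all $A$ simultaneously. The auxiliary measure $\nu$ shows that the theorem contains \cite[Theorem 1.1]{PZ1}.

The next theorem answers \eqref{Q2} for $\NO$, and more generally whenever normality is required in at least one base.

\begin{theorem}\label{thmB}
Let $\sB\ne\emptyset$ and let $\phi$ be a rate. Then $\NB$ is a set of $\phi$-multiplicity if and only if
\begin{equation}\label{condB}
\lim_{n\to\infty}\frac{\log(1/\phi(n))}{\log n}=0 .
\end{equation}
In that case it contains a compact set of $\phi$-multiplicity.
\end{theorem}

Thus coefficients of size $|n|^{-1/\log\log\log|n|}$ are possible, but no fixed negative power of $|n|$ is. The obstruction in Theorem \ref{thmA} comes from the bases of $\sB'$, whereas the one in Theorem \ref{thmB} comes from the bases of $\sB$. When $\sB$ is empty, the answer to \eqref{Q2} is therefore different.

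\begin{theorem}\label{thmC}
\begin{enumerate}[(a)]
\item Let $\phi$ be a rate with $\phi(n)\ge n^{-A}$ for some $A$ and all large $n$. If
\begin{equation}\label{condC}
\liminf_{n\to\infty}\frac{\log(1/\phi(n))}{\log n}<\frac12,
\end{equation}
then some compact set of absolutely non-normal numbers is a set of $\phi$-multiplicity.
\item If $a_n=O(|n|^{-\beta})$ for every $\beta<1/2$, and \eqref{series} converges to zero at every absolutely normal number, then all $a_n$ vanish.
\end{enumerate}
\end{theorem}

Among rates bounded below by a power, \eqref{condC} is thus necessary and sufficient for the $\phi$-multiplicity of $\mathscr N(\emptyset,\sB')$. We do not know whether the lower bound can be dropped in part (a). Theorems \ref{thmA} and \ref{thmB} need no such hypothesis.

\subsection{Proof overview}

\begin{itemize}
\item Sections \ref{sec-blocks}--\ref{sec-normal} show that, outside events of exponentially small probability, a Riesz product in base $b$ looks non-normal in base $b$ and normal in each base $r\not\sim b$. Riesz products were used to separate bases by Brown, Moran and Pearce \cite{BMP}. Our conditioning argument is modelled on Hochman and Shmerkin \cite{HS} and Hochman \cite{Ho}.

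\item Sections \ref{sec-mu} and \ref{sec-mu-opt} prove Theorem \ref{thmA}. As in \cite{Ly}, we bias randomly selected blocks of digits. We then cancel the largest Fourier coefficients by integrating the selection probability against a signed measure. Cancellation of this type originates with Piatetski-Shapiro, Kaufman and Kahane; see Lev and Olevskii \cite{LO}. Here we must do it at a summable cost in total variation. Markov's inequality for polynomials makes this possible and produces the square root in \eqref{condA}, much as it does in approximate inclusion-exclusion \cite{LN}. The converse tests $\mu$ against an infinite product of Fej\'er-type polynomials in Weyl sums.

\item Section \ref{sec-null} proves Theorem \ref{thmB}. The non-normality step adapts the truncated combinations of Riesz products in \cite{LO}. We combine it with constraints that enforce normality at all scales. The converse is a category argument.

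\item Section \ref{sec-abs} proves Theorem \ref{thmC}. Part (b) extracts a positive measure from the convex minorant of the Riemann function. It is a relative, for sets that need not be closed, of Beurling's principle that a compact set supporting a distribution of finite energy supports a measure of finite energy; see \cite[Section 1]{LO}.
\end{itemize}

\section{Building blocks of the constructions}\label{sec-blocks}

Squaring the bases of $\sB'$ does not change $\NB$, so we assume that they are all at least $4$. The letters $C,c$ denote positive constants that may change from line to line. For $r\ge2$ and $h,n\ge1$, set
\[
A_n(x;r,h):=\frac1n\sum_{u=0}^{n-1}e(hr^ux).
\]
By the theorems of Weyl and Wall \cite[Theorems 1.2 and 4.14]{Bu}, $x$ is normal in base $r$ if and only if $A_n(x;r,h)\to0$ for every $h\ge1$.

\subsection{Riesz products}

For $b\ge4$, let $\mathcal R_b$ be the family of finite products
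\[
R(x)=\prod_{j\ge0}\bigl(1+s_j\cos2\pi b^jx\bigr),\qquad 0\le s_j\le\tfrac12,\quad s_j=0\text{ for large }j .
\]
It contains the constant $1$. Let $\mathcal R_b(N)$ be the subfamily with $s_j=0$ for $j<N$. The spectrum of $R$ lies in the set $\Lambda_b$ of finite sums $\sum\epsilon_jb^j$ with $\epsilon_j\in\{0,\pm1\}$. Such representations are unique, so
\begin{equation}\label{riesz-coef}
\widehat R\Bigl(\sum\epsilon_jb^j\Bigr)=\prod_{\epsilon_j\ne0}\frac{s_j}2 .
\end{equation}
In particular, $R$ is a probability density. Define
\[
R_{N,s}(x):=\prod_{j=N}^{2N-1}(1+s\cos2\pi b^jx),\qquad
\mathfrak E(b,N):=\Bigl\{x:\frac1N\sum_{j=N}^{2N-1}\cos2\pi b^jx\ge\frac1{32}\Bigr\}.
\]
The next two propositions are proved in Sections \ref{sec-nonnormal} and \ref{sec-normal} respectively.

\begin{proposition}\label{prop-bias}
For $b\ge4$, $N\ge1$ and $s\in[\frac18,\frac12]$, we have $\int_{\T\setminus\mathfrak E(b,N)}R_{N,s}\le e^{-N/2560}$.
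\end{proposition}

\begin{proposition}\label{prop-LD}
Let $b\ge4$, $r\not\sim b$, $h\ge1$ and $\delta>0$. There are $C,c>0$ such that
\[
\int_{\{|A_n(\cdot;r,h)|>\delta\}}R\le Ce^{-cn}\qquad\text{for all }n\ge1\text{ and all }R\in\mathcal R_b .
\]
\end{proposition}

\subsection{Tame sets}

We count points and $\T$ itself as closed arcs. A compact set $K\subseteq\T$ is \emph{tame} if there are sets $K^T\supseteq K$ for $T\ge1$, each a union of at most $T$ closed arcs, with the following property: for each $b\in\sB'$ there are $C,c>0$ such that
\begin{equation}\label{tame}
\int_{K^T\setminus K}R\le CT^{-c}\qquad(T\ge1,\ R\in\mathcal R_b).
\end{equation}
Finite unions of closed arcs are tame. So is the intersection of two tame sets $K_1,K_2$, as one sees by using $K_1^{T/2}\cap K_2^{T/2}$ for $T\ge2$. The main examples are
\[
\mathfrak G_{k,m}:=\bigl\{x:|A_n(x;r,h)|\le1/k\ \text{ for all }n\ge m,\ r\in\sB\cap[2,k],\ 1\le h\le k\bigr\}.
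\]

\begin{lemma}\label{lem-tame}
\begin{enumerate}[(a)]
\item For fixed $k$, the sets $\mathfrak G_{k,m}$ are tame, with constants independent of $m$. Their Lebesgue measure tends to $1$ as $m\to\infty$.
\item If $K$ is tame, $g\ge0$ is continuous and $b\in\sB'$, then
\[
\limsup_{N\to\infty}\ \sup_{R\in\mathcal R_b(N)}\int_{\T\setminus K}gR\le\int_{\T\setminus K}g .
\]
\item If $K$ is tame, $J$ is a union of $V\ge1$ closed arcs and $g\in C^1(\T)$, then
\[
|\widehat{g\one_{K\cap J}}(n)|\le CV\|g\|_{C^1}(1+|n|)^{-c}.
\]
Here $C,c$ depend only on the constants in \eqref{tame} for one fixed $b\in\sB'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Retain only the conditions with $n\le p$ in the definition of $\mathfrak G_{k,m}$. Each is a sign condition on a real trigonometric polynomial of degree at most $k^p$, and there are at most $k^2p$ of them. They therefore define a union of at most $C_k^p$ closed arcs, for some $C_k\ge2$. By Proposition \ref{prop-LD}, the omitted conditions fail on a set of $R$-mass at most $Ce^{-cp}$. Take $p=\lfloor\log T/\log C_k\rfloor$. The second assertion follows from the same proposition with $R=1$.

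(b) A member of $\mathcal R_b(N)$ has period $b^{-N}$, so it gives mass $b^{-N}$ to every arc of that length. Hence $\int_{\T\setminus K^T}gR$ is at most the upper Riemann sum of $g\one_{\T\setminus K^T}$ with mesh $b^{-N}$. Let $N\to\infty$, use \eqref{tame}, and let $T\to\infty$.

(c) We may assume $n\neq0$. Replacing $K$ by $K^T$ changes the coefficient by at most $C\|g\|_\infty T^{-c}$. Integration by parts bounds the new coefficient by $C(T+V)\|g\|_{C^1}/|n|$. Take $T=|n|^{1/2}$.
\end{proof}

\subsection{Layout of the constructions}

Fix a sequence $(b_k)_{k\ge1}$ in $\sB'$ in which every element of $\sB'$ occurs infinitely often. A $b$-normal number lies in only finitely many of the sets $\mathfrak E(b,N)$. Consequently, for any integers $m_k$,
\begin{equation}\label{member}
x\in\mathfrak G_{k,m_k}\cap\bigcup_{N\ge k}\mathfrak E(b_k,N)\ \text{ for all large }k
\quad\Longrightarrow\quad x\in\NB .
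\end{equation}
The constructions for Theorems \ref{thmA} and \ref{thmB} impose the $k$th of these conditions at their $k$th step. The first does so up to a summable loss of mass, and the second does so on the whole support.

\section{Non-normality in the bases of $\sB'$}\label{sec-nonnormal}

\begin{proof}[Proof of Proposition \ref{prop-bias}]
Put $t=s/4\in[\frac1{32},\frac18]$ and $Z(x)=\sum_{j=N}^{2N-1}\cos2\pi b^jx$. By convexity, $e^{-tz}\le\cosh t-z\sinh t$ for $|z|\le1$. Hence
\[
\int e^{-tZ}R_{N,s}\le\int\prod_{j=N}^{2N-1}(\cosh t-\sinh t\cos2\pi b^jx)(1+s\cos2\pi b^jx)\,dx .
\]
A sum $\sum\epsilon_jb^j$ with integers $|\epsilon_j|\le2$ vanishes only if all $\epsilon_j$ do. So the integral of the product is the product of the integrals, namely $(\cosh t-2t\sinh t)^N$. Since $\cosh t\le e^{t^2/2}$ and $\tanh t\ge0.95t$, this is at most $e^{-1.4t^2N}$. Outside $\mathfrak E(b,N)$ we have $Z<tN$. The mass of that region is therefore at most $e^{t^2N}e^{-1.4t^2N}\le e^{-N/2560}$.
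\end{proof}

\section{Normality in the bases of $\sB$}\label{sec-normal}

\subsection{A counting lemma}

Multiplicative independence enters only through the following estimate.

\begin{lemma}\label{lem-count}
Let $b\ge4$ and $r\not\sim b$. As $L\to\infty$, uniformly in $\theta\in[1,b)$,
\[
\#\bigl\{(u,v):0\le u,v<L,\ \dist(\theta(r^u-r^v),\Lambda_b)<1\bigr\}=o(L^2).
\]
\end{lemma}

\begin{proof}
The numbers $1+\sum_{j\ge1}\epsilon_jb^{-j}$ with $\epsilon_j\in\{0,\pm1\}$ form a compact subset of $[\frac23,\frac43]$. It is Lebesgue-null because $b>3$. Its image $\mathcal C\subset\T$ under $\log_b$ is compact and null, and contains $\log_b\lambda$ modulo $1$ for every positive $\lambda\in\Lambda_b$. Given $\eta>0$, cover $\mathcal C$ by a finite union $U$ of open arcs of total length less than $\eta$.

Suppose that $u-v\ge q$ and $|\theta(r^u-r^v)-\lambda|<1$ with $\lambda\in\Lambda_b$. Then $|\lambda/(\theta r^u)-1|\le2r^{-q}$. If $q$ is large in terms of $U$, this forces $\log_b\theta+u\log_br\in U$. Rotation by the irrational number $\log_br$ equidistributes uniformly in the starting point. So for large $L$, at most $2\eta L$ values $u<L$ qualify. By symmetry in $u$ and $v$, the count is at most $2qL+4\eta L^2$.
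\end{proof}

\subsection{Proof of Proposition \ref{prop-LD}}

We may assume $\delta<1$. Expectations are taken with respect to $R\,dx$ on $[0,1)$, and $\mathcal F_m$ is the partition into $b$-adic intervals of length $b^{-m}$. For a large integer $L$ and $i\ge0$, set
\[
Y_i(x):=\Bigl|\frac1L\sum_{u=iL}^{(i+1)L-1}e(hr^ux)\Bigr|,\qquad
hr^{iL}=\theta_ib^{m_i}\quad\text{with }\theta_i\in[1,b),\ m_i\in\Z .
\]
The integers $m_i$ are non-negative and non-decreasing.

Parametrize $I\in\mathcal F_{m_i}$ by $x=(a+y)b^{-m_i}$, $y\in[0,1)$. On $I$ we have $R(x)=R'(x)R''(y)$, where $R'$ collects the factors with $j<m_i$ and $R''\in\mathcal R_b$. The function $\log(1+s\cos z)$ is $1$-Lipschitz in $z$ for $0\le s\le\frac12$. So the oscillation of $\log R'$ on $I$ is at most $2\pi\sum_{j<m_i}b^{j-m_i}\le2\pi/3<\log9$. The conditional density of $y$ is therefore at most $9R''(y)$.

The function $w(y)=3\bigl(\sin\pi(y-\frac12)/\pi(y-\frac12)\bigr)^2$ majorizes $\one_{[0,1]}$, and its Fourier transform has modulus $3(1-|\xi|)_+$. Hence $\int_{\mathbb R}e(\xi y)R''(y)w(y)\,dy$ has modulus at most $3$, and vanishes unless $\dist(\xi,\Lambda_b)<1$. On $I$ we can write $Y_i=|L^{-1}\sum_{u<L}z_ue(\theta_ir^uy)|$ with constants $|z_u|=1$. Expanding the square gives
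\[
\mathbb E[Y_i^2\mid I]\le\frac{27}{L^2}\,\#\bigl\{(u,v):0\le u,v<L,\ \dist(\theta_i(r^u-r^v),\Lambda_b)<1\bigr\}.
\]
By Lemma \ref{lem-count}, this tends to $0$ as $L\to\infty$, uniformly in $i$, $I$ and $R$.

Let $\widetilde Y_i(x)\in[0,1]$ be the supremum of $Y_i$ over the interval of $\mathcal F_{m_{i+1}}$ containing $x$. The Lipschitz constant of $Y_i$ is at most $2\pi hr^{(i+1)L}/L$, so $Y_i\le\widetilde Y_i\le Y_i+2\pi b/L$. We can thus fix $L$, independently of $R$, so that $\mathbb E[\widetilde Y_i\mid\mathcal F_{m_i}]\le\delta/8$ for all $i$. Since $e^z\le1+2z$ on $[0,1]$ and $\widetilde Y_i$ is $\mathcal F_{m_{i+1}}$-measurable, successive conditioning yields
\[
\mathbb E\exp\Bigl(\sum_{i<k}\widetilde Y_i\Bigr)\le e^{k\delta/4}.
\]
Let $n\ge2L/\delta$ and $k=\lfloor n/L\rfloor$. If $|A_n|>\delta$, then $\sum_{i<k}\widetilde Y_i>k\delta/2$. This event has probability at most $e^{-k\delta/4}$. Smaller values of $n$ are absorbed in the constant $C$. \qed

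\section{Construction of the measure $\mu$}\label{sec-mu}

\subsection{One step of the construction}

\begin{lemma}\label{lem-step}
Assume \eqref{condA}. Let $b\ge4$, $N\ge1$ and $\eps\in(0,1)$. There are integers $M\ge1$ and $D\ge b^N$, and real trigonometric polynomials $P,F,H$ with spectra in $b^N\Z\cap[-D/2,D/2]$, such that:
\begin{enumerate}[(i)]
\item $P=M^{-1}\sum_{j=0}^{M-1}R_{2^jN,1/2}$;
\item $H$ is a non-negative linear combination of members of $\mathcal R_b(N)$, with $\int H\le\eps$ and $|F-P|\le H$;
\item $\widehat F(0)=\widehat P(0)=1$, and for $n\ne0$ we have $|\widehat F(n)|\le\phi(D)$ and $|\widehat P(n)|\le1/\log\log D$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{condA}, there are arbitrarily large $D$ with $\phi(D)\ge\exp(-\sqrt{(\eps/2)\log\log D})$. Let $M$ be the largest integer with $b^{2^MN}\le D$, and put $d=\lfloor\sqrt{\eps M/2}\rfloor$. If $D$ is large, then $d\ge1$ and
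\[
\log\log D\le(M+1)\log2+\log(N\log b)\le M .
\]
In particular $\phi(D)\ge e^{-d-1}$.

Markov's inequality gives $|p'(0)|\le2d^2\max_{[0,1]}|p|$ for real polynomials $p$ of degree at most $d$. By the Hahn--Banach theorem, there is a real measure $\rho$ on $[0,1]$ with
\begin{equation}\label{markov}
\int p\,d\rho=p'(0)\quad(\deg p\le d),\qquad\|\rho\|\le2d^2\le\eps M .
\end{equation}
For $J\subseteq\{0,\dots,M-1\}$, put $U_J=\prod_{j\in J}(R_{2^jN,1/2}-1)$. By \eqref{riesz-coef}, these polynomials have pairwise disjoint spectra contained in $b^N\Z\cap[-D/3,D/3]$, and $|\widehat U_J|\le4^{-|J|}$. For $t\in[0,1]$, the polynomial
\[
Q_t:=\prod_{j=0}^{M-1}\bigl(1-t+tR_{2^jN,1/2}\bigr)=\sum_Jt^{|J|}U_J
\]
is a convex combination of the $2^M$ products $\prod_{j\in J}R_{2^jN,1/2}\in\mathcal R_b(N)$. Define $P$ by (i), and set
\[
F:=P-\frac1M\int Q_t\,d\rho(t),\qquad H:=\frac1M\int Q_t\,d|\rho|(t).
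\]
Then (ii) holds. Since $P=1+M^{-1}\sum_{|J|=1}U_J$, the identities \eqref{markov} give
\[
F=1-\frac1M\sum_{|J|>d}\Bigl(\int t^{|J|}\,d\rho\Bigr)U_J .
\]
For $n\ne0$ we obtain $|\widehat F(n)|\le4^{-d-1}\le\phi(D)$ and $|\widehat P(n)|\le1/M\le1/\log\log D$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}(a)}

Let $\eps_k=2^{-k-1}\eps$, so that $\prod_{k\ge1}(1+\eps_k)\le1+\eps$. At step $k$ we apply Lemma \ref{lem-step} to $(b_k,N_k,\eps_k)$, with $N_k$ chosen below, and obtain $M_k,D_k,P_k,F_k,H_k$. Put
\[
V_k=\frac{P_k+H_k}{\int(P_k+H_k)},\qquad
f_k=\prod_{l\le k}F_l,\qquad p_k=\prod_{l\le k}P_l,\qquad v_k=\prod_{l\le k}V_l,
\]
with $f_0=p_0=v_0=1$ and $D_0=0$. We always require $N_k\ge k$ and $b_k^{N_k}>2D_{k-1}$.

\medskip\noindent\emph{Fourier coefficients.} By induction, $f_k,p_k,v_k$ have degree at most $D_{k-1}+D_k/2\le D_k$. Every frequency of $f_k$ has a unique representation $m+n'$ with $|m|\le D_{k-1}$ and $n'\in b_k^{N_k}\Z$. Its coefficient is $\widehat f_{k-1}(m)\widehat F_k(n')$. Thus step $k$ does not alter the coefficients with $|n|\le D_{k-1}$. Inductively $|\widehat f_{k-1}|\le1$, so
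\[
|\widehat f_k(n)|\le\phi(D_k)\le\phi(|n|)\qquad\text{for }D_{k-1}<|n|\le D_k .
\]
The same reasoning gives $|\widehat p_k(n)|\le1/\log\log D_k$ in this range. It also shows that the mean of each of our products is the product of the means. In particular, $p_k$ and $v_k$ are probability densities. Moreover,
\[
|f_k|\le2v_k,\qquad p_k\le2v_k,\qquad
\int|f_k-p_k|\le\int\Bigl(\prod_{l\le k}(P_l+H_l)-\prod_{l\le k}P_l\Bigr)\le\eps .
\]
The three sequences are bounded in $L^1$ and their Fourier coefficients stabilize. They therefore have weak-$*$ limits $\mu,\nu,\omega$ respectively. The measures $\mu$ and $\nu$ satisfy the estimates of the theorem, and $|\mu|,\nu\le2\omega$. It remains to choose the $N_k$ so that $\omega$ is carried by $\NB$.

\medskip\noindent\emph{Choice of $N_k$.} We construct tame sets
\[
K_k=\mathfrak G_{k,m_k}\cap\bigcup_{j<M_k}\mathfrak E(b_k,2^jN_k)
\]
such that
\begin{equation}\label{ind}
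\int_{\T\setminus K_l}v_k<3\eps_l\qquad(1\le l\le k).
\end{equation}
Suppose this has been done for $k-1$. By Lemma \ref{lem-tame}(a), choose $m_k$ with $\int_{\T\setminus\mathfrak G_{k,m_k}}v_{k-1}<\eps_k$. By Lemma \ref{lem-tame}(b), if $N_k$ is large then every $R\in\mathcal R_{b_k}(N_k)$ satisfies
\[
\int_{\T\setminus\mathfrak G_{k,m_k}}v_{k-1}R<\eps_k,\qquad
\int_{\T\setminus K_l}v_{k-1}R<3\eps_l\quad(l<k).
\]
These inequalities also hold with $V_k$ in place of $R$, since $V_k$ is a convex combination of such $R$. We further require $\|v_{k-1}\|_\infty e^{-N_k/2560}\le\eps_k$. Since $V_k\le P_k+H_k$, Proposition \ref{prop-bias} bounds the $v_k$-mass of the complement of $\bigcup_{j<M_k}\mathfrak E(b_k,2^jN_k)$ by
\[
\|v_{k-1}\|_\infty e^{-N_k/2560}+\int v_{k-1}H_k\le2\eps_k .
\]
This proves \eqref{ind} for $k$.

The sets $\T\setminus K_l$ are open, so \eqref{ind} gives $\omega(\T\setminus K_l)\le3\eps_l$. By the Borel--Cantelli lemma, $\omega$-almost every point lies in all but finitely many $K_l$. By \eqref{member}, such points belong to $\NB$. \qed

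\section{Optimality of the decay of $\widehat\mu$}\label{sec-mu-opt}

We prove Theorem \ref{thmA}(b). Let $\mu$ be a complex measure with
\[
|\widehat\mu(n)|\le C\exp\bigl(-c_0\sqrt{\log\log|n|}\bigr)\qquad(|n|\ge3)
\]
for some $c_0>0$. Fix $r\ge2$, $h\ge1$ and $\lambda\in(1,2]$. For large $j$, set
\[
W_j:=\Z\cap[\lambda^j,\lambda^{j+1}),\qquad
X_j(x):=\frac1{\#W_j}\sum_{u\in W_j}e(hr^ux),\qquad
\gamma:=\tfrac12c_0\sqrt{\log\lambda}.
\]

\subsection{Products of Weyl sums}

\begin{lemma}\label{lem-mono}
For each $k\in\Z$, the following holds for all large $j$. Let $\Xi$ be a product of at most $j$ factors of the form $X_i$ or $\overline{X_i}$ with $i\le j$, at least one of which has $i=j$. Then
\[
\Bigl|\int\Xi(x)e(kx)\,d\mu(x)\Bigr|\le e^{-\gamma\sqrt j}.
\]
\end{lemma}

\begin{proof}
The integral is the expectation of $\widehat\mu(-k-h\sum_l\pm r^{u_l})$. Here there is one variable $u_l$ for each factor, uniform on the corresponding window, and these variables are independent. With probability at least $1-j^2(2j+1)/\#W_j$, every variable attached to $W_j$ is at distance more than $j$ from all the other variables. In that event the largest power dominates, and the frequency has modulus at least $2^{\lambda^j}(1-j2^{-j})-|k|\ge2^{\lambda^j}/4$. So the integral is bounded by
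\[
C\exp\bigl(-c_0\sqrt{j\log\lambda-1}\bigr)+C\|\mu\|j^3\lambda^{-j},
\]
which is at most $e^{-\gamma\sqrt j}$ for large $j$.
\end{proof}

\subsection{A polynomial test}

\begin{lemma}\label{lem-fejer}
There are real polynomials $q_d$, $d\ge1$, of degree less than $d$, with the following properties.
\begin{enumerate}[(i)]
\item $q_d(0)=1$, and $0\le q_d\le1$ on $[0,1]$.
\item The absolute values of the coefficients of $q_d$ sum to at most $6^d$.
\item If $d_m\to\infty$, $y_m\in[0,1]$ and $q_{d_m}(y_m)\to1$, then $d_m^2y_m\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathtt T_i$ be the Chebyshev polynomials and put
\[
q_d(y)=\frac1{d^2}\sum_{0\le i,i'<d}\mathtt T_{|i-i'|}(1-2y),\qquad\text{so that}\qquad
q_d(\sin^2\theta)=\Bigl(\frac{\sin d\theta}{d\sin\theta}\Bigr)^2 .
\]
This gives (i). All roots of $\mathtt T_i(1-2y)$ are positive, so its coefficients alternate in sign and their absolute values sum to $\mathtt T_i(3)\le6^i$. This gives (ii). For (iii), write $y_m=\sin^2\theta_m$ with $\theta_m\in[0,\pi/2]$. Since $q_d(y)\le1/(d^2y)$, the sequence $d_m\theta_m$ is bounded. A non-zero limit point $\tau$ of this sequence would satisfy $(\sin\tau/\tau)^2=1$, which is impossible.
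\end{proof}

\subsection{Proof of Theorem \ref{thmA}(b)}

For large integers $a\le m$, define
\[
Z_m:=2^{-m}\sum_{2^m\le j<2^{m+1}}|X_j|^2,\qquad
d_m:=\Bigl\lfloor\frac{\gamma2^{m/2}}{16}\Bigr\rfloor,\qquad
\Pi_{a,m}:=\prod_{l=a}^mq_{d_l}(Z_l),
\]
and let $\Pi_{a,a-1}=1$. Note that $0\le Z_m\le1$ and $\sum_{l=a}^md_l\le\gamma2^{m/2}/4$. Expand
\[
\Pi_{a,m}-\Pi_{a,m-1}=\Pi_{a,m-1}\bigl(q_{d_m}(Z_m)-1\bigr)
\]
in monomials in the $X_j$ and $\overline{X_j}$. Since $q_{d_m}-1$ has no constant term, the largest index in each monomial is at least $2^m$. Each monomial has at most $\gamma2^{m/2}/2\le2^m$ factors. The absolute values of the coefficients sum to at most $6^{\gamma2^{m/2}/4}\le\exp(\gamma2^{m/2}/2)$. For fixed $k$ and large $a$, Lemma \ref{lem-mono} therefore gives
\begin{equation}\label{telescope}
\Bigl|\int(\Pi_{a,m}-\Pi_{a,m-1})\,e(kx)\,d\mu\Bigr|\le\exp\bigl(-\gamma2^{m/2}/2\bigr)\qquad(m\ge a).
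\end{equation}

The functions $\Pi_{a,m}$ take values in $[0,1]$. They decrease in $m$ to a limit $\Pi_a$, and the $\Pi_a$ increase in $a$ to a limit $\Pi$. Sum \eqref{telescope} over $m\geq a$ and let $a\to\infty$. By dominated convergence,
\[
\int(\Pi-1)\,e(kx)\,d\mu=0\qquad\text{for all }k\in\Z .
\]
Hence $\Pi=1$ almost everywhere with respect to $|\mu|$.

If $\Pi(x)=1$, then $q_{d_m}(Z_m(x))\ge\Pi_m(x)\to1$. By Lemma \ref{lem-fejer}(iii), $2^mZ_m(x)\to0$, and so $X_j(x)\to0$. Splitting $A_n(x;r,h)$ into complete windows and a remainder gives $\limsup_n|A_n(x;r,h)|\le\lambda-1$. Applying this for all $r$ and $h$, and for a sequence $\lambda\downarrow1$, shows that $|\mu|$-almost every $x$ is absolutely normal. \qed

\section{Partly normal numbers as sets of $\phi$-multiplicity}\label{sec-null}

\subsection{Facts on trigonometric series}

We identify a series \eqref{series} having bounded coefficients with the distribution $S$ given by $\widehat S(n)=a_n$. We write $s_N(S)$ for its symmetric partial sums. The following results can be found in \cite[Chapter IX]{Zy}.
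\begin{enumerate}
\item[(T1)] (Cantor--Lebesgue) If a trigonometric series converges on a set of positive measure, then $a_n\to0$.
\item[(T2)] (Rajchman) If $a_n\to0$ and $\psi\in C^\infty(\T)$, then $s_N(\psi S)-\psi\,s_N(S)\to0$ uniformly. In particular, $s_N(S)\to0$ at every point outside $\supp S$.
\item[(T3)] (de la Vall\'ee-Poussin) If the partial sums are bounded at each point and tend to zero almost everywhere, then all $a_n$ vanish.
\item[(T4)] (Riemann) Let $a_n\to0$ and $\Phi(x)=a_0x^2/2-\sum_{n\ne0}a_ne(nx)/(2\pi n)^2$. If the series converges to zero at $x$, then $\Phi(x+t)+\Phi(x-t)-2\Phi(x)=o(t^2)$ as $t\to0$.
\end{enumerate}
Fix $\chi\in C_c^\infty(-1,1)$ with integral $1$. For $0<\eta<\frac12$, let $\chi_\eta$ be the periodization of $\eta^{-1}\chi(x/\eta)$. Then $|\widehat\chi_\eta(n)|\le C_p(1+\eta|n|)^{-p}$ for every $p>0$. Finally, set
\[
\|f\|_\phi:=\sup_n|\widehat f(n)|/\phi(|n|).
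\]

\subsection{Construction of the series}

Assume \eqref{condB}. After replacing $\phi(n)$ by $\min(\phi(n),1/\log(n+3))$, we may also assume that $\phi(n)\to0$. Condition \eqref{condB} gives $n^{-c}/\phi(n)\to0$ for every $c>0$. Hence, for any sequence of functions $u_j$,
\begin{equation}\label{small}
\sup_n|\widehat u_j(n)|\to0\quad\text{and}\quad\sup_{j,n}(1+|n|)^c|\widehat u_j(n)|<\infty
\quad\Longrightarrow\quad\|u_j\|_\phi\to0 .
\end{equation}

\begin{lemma}\label{lem-cut}
Let $K$ be tame and let $g$ be a trigonometric polynomial.
\begin{enumerate}[(a)]
\item For each $k$, $\|g\one_{K\cap\mathfrak G_{k,m}}-g\one_K\|_\phi\to0$ as $m\to\infty$.
\item For each $b\in\sB'$, there are trigonometric polynomials $F_N$ such that
\[
\|gF_N\one_{K\cap\mathfrak E(b,N)}-g\one_K\|_\phi\to0\qquad\text{as }N\to\infty .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem-tame}(a), the differences tend to $0$ in $L^1$, and the sets $K\cap\mathfrak G_{k,m}$ are tame uniformly in $m$. Apply Lemma \ref{lem-tame}(c) and \eqref{small}.

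(b) Write $\mathfrak E=\mathfrak E(b,N)$ and $T=2^N$. All constants below are independent of $N$. By \eqref{tame} and Proposition \ref{prop-bias}, there is $c_1\in(0,1)$ with
\begin{equation}\label{errors}
\int_{K^T\setminus K}1+\int_{K^T\setminus(K\cap\mathfrak E)}R_{N,s}\le Ce^{-c_1N}\qquad(\tfrac18\le s\le\tfrac12).
\end{equation}
Let $d=\lfloor c_1N/3\rfloor$. By the extremal property of Chebyshev polynomials, a real polynomial $p$ of degree at most $d$ satisfies $|p(0)|\le\mathtt T_d(5/3)\max_{[1/8,1/2]}|p|$, and $\mathtt T_d(5/3)\le3^d$. So there is a real measure $\rho$ on $[\frac18,\frac12]$ with $\|\rho\|\le3^d$ and $\int p\,d\rho=p(0)$ for all such $p$. Put
\[
F_N=\int R_{N,s}\,d\rho(s).
\]
By \eqref{riesz-coef}, the coefficient of $F_N$ at a frequency with $a$ non-zero digits $\epsilon_j$ is $\int(s/2)^a\,d\rho$. This equals $1$ if $a=0$, vanishes if $1\le a\le d$, and is at most $3^d4^{-a}$ in modulus otherwise. Hence all coefficients of $F_N-1$ have modulus at most $(3/4)^d$.

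The difference $u_N=gF_N\one_{K\cap\mathfrak E}-g\one_K$ can be written as
\[
u_N=g\one_{K^T}(F_N-1)-gF_N\one_{K^T\setminus(K\cap\mathfrak E)}+g\one_{K^T\setminus K}.
\]
By \eqref{errors}, the last two terms have $L^1$ norm at most $C3^de^{-c_1N}\le Ce^{-c_1N/2}$. For the first term, note that $|\widehat{g\one_{K^T}}(m)|\le C\min(1,2^N/|m|)$, and that $F_N-1$ has at most $3^N$ frequencies, all in $b^N\Z$. Each coefficient of the first term is therefore at most
\[
C\Bigl(\frac34\Bigr)^d\Bigl(1+\frac{2^N}{b^N}\sum_{i=1}^{3^N}\frac1i\Bigr)\le C\Bigl(\frac34\Bigr)^d .
\]
Thus $|\widehat u_N(n)|\le Ce^{-c_2N}$ for some $c_2>0$.

On the other hand, both $\|gF_N\|_{C^1}$ and the number of arcs of $\mathfrak E$ grow at most exponentially in $N$. So Lemma \ref{lem-tame}(c) gives $|\widehat u_N(n)|\le Ce^{C_2N}(1+|n|)^{-c}$. A weighted geometric mean of the two bounds yields
\[
|\widehat u_N(n)|\le C(1+|n|)^{-cc_2/(c_2+C_2)}.
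\]
Now \eqref{small} applies.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thmB}]
Start with $g_0=1$ and $K_0=\T$. Applying parts (a) and (b) of Lemma \ref{lem-cut} in turn, we obtain trigonometric polynomials $g_k$ and tame sets
\[
K_k=K_{k-1}\cap\mathfrak G_{k,m_k}\cap\mathfrak E(b_k,N_k),\qquad N_k\ge k,
\]
with $\|g_k\one_{K_k}-g_{k-1}\one_{K_{k-1}}\|_\phi\le4^{-k}$. The functions $g_k\one_{K_k}$ converge to a distribution $S$ with $\|S-1\|_\phi\le1/3$. Thus $S\ne0$ and $\widehat S(n)=O(\phi(|n|))$. The support of $S$ lies in the compact set $\bigcap_kK_k$, which is contained in $\NB$ by \eqref{member}. By (T2), the series converges to zero outside this compact set.
\end{proof}

\subsection{Necessity of the condition \eqref{condB}}

Suppose that \eqref{condB} fails. Then there is $\beta\in(0,\frac12]$ with $\phi(D)\le D^{-2\beta}$ for infinitely many $D$. Assume that a non-zero series $S$ with coefficients $O(\phi(|n|))$ converges to zero outside $\NB$. This set is Lebesgue-null, so the coefficients tend to zero by (T1). Let $K=\supp S$ and fix $r\in\sB$. We first show that a generic point of $K$ is not normal in base $r$.

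Let $U$ be an open set meeting $K$. Choose $\psi\in C_c^\infty(U)$ with $\langle S,\psi\rangle=1$. For $D$ as above, let $N$ be the least integer with $r^N\ge2D$. If $|n|\ge r^N$, then
\[
|\widehat{\psi S}(n)|\le C\phi(D)+C\sum_{|m|>D}|\widehat\psi(m)|\le Cr^{-2\beta N}.
\]
Put $\eta=r^{-\beta N}$. Since $\sum_j|\widehat\chi_\eta(j)|\le C/\eta$, we get
\[
\langle\psi S,\chi_\eta(r^N\cdot)\rangle=\sum_j\widehat\chi_\eta(j)\,\widehat{\psi S}(-jr^N)=1+O(r^{-\beta N}).
\]
So for arbitrarily large $N$, the set $K\cap U$ contains a point with $\dist(r^Nx,\Z)<r^{-\beta N}$. By Baire's theorem, the points of $K$ that satisfy this inequality for infinitely many $N$ form a dense $G_\delta$ subset of $K$. For such a point, the average of $e(r^ux)$ over $N\le u<(1+\beta)N$ tends to $1$ along a subsequence. The point is therefore not normal in base $r$, and the series converges there.

Thus the closed sets $\{x\in K:\sup_N|s_N(S)(x)|\le j\}$, $j\ge1$, cover a residual subset of $K$. One of them must contain $K\cap U'$ for some open set $U'$ meeting $K$. By (T2), the partial sums are then bounded at each point of $U'$. Choose $\psi\in C_c^\infty(U')$ with $\psi S\ne0$. By (T2) again, the partial sums of $\psi S$ are bounded at each point of $\T$ and tend to zero almost everywhere. This contradicts (T3), and completes the proof of Theorem \ref{thmB}. \qed

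\section{Absolutely non-normal numbers}\label{sec-abs}

\subsection{A building block with almost square-root decay}

\begin{lemma}\label{lem-RS}
Let $b\ge2$ and $0<\alpha<\frac12$. There are a power $B$ of $b$ and functions $F_N\in C^\infty(\T)$, defined for large $N$, such that
\begin{equation}\label{RS}
|\widehat{F_N-1}(n)|\le C_pB^{-\alpha N}(1+|n|B^{-N})^{-p}\qquad(n\in\Z,\ p>0),
\end{equation}
and no $b$-normal number lies in $\supp F_N$ for infinitely many $N$.
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1)$ with $(1-\delta)/2>\alpha$. Then choose a power $B$ of $b$ with $5/\sqrt B<\delta$ and $80B^{-(1-\delta)/2}\le B^{-\alpha}$. By the Rudin--Shapiro theorem \cite{Ru}, there are signs $\sigma_0,\dots,\sigma_{B-1}$ with $|\sum_a\sigma_ae(a\theta)|\le5\sqrt B$ for all $\theta$. Let $y(x)=\sigma_{\lfloor Bx\rfloor}$ on $[0,1)$, extended periodically, and put $y_j(x)=y(B^jx)$ for $0\le j<N$.

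The base $B$ digits are independent under Lebesgue measure. So each Fourier coefficient of $y_J:=\prod_{j\in J}y_j$ factors over the digits, and each $j\in J$ contributes a factor of modulus at most $5/\sqrt B$. Hence
\begin{equation}\label{walsh}
|\widehat y_J(n)|\le(5/\sqrt B)^{|J|}\qquad(n\in\Z).
\end{equation}

Let $\ell=\sum_j(1-y_j)/2$, so that $\prod_jy_j=(-1)^\ell$. The condition $|\sum_jy_j|\le\delta N$ says that $\ell\in\{\ell_0,\dots,\ell_0+d\}$, for some $\ell_0\in[0,N]$ and $d\le\delta N$. At these integers the polynomial
\[
q(\ell):=(-1)^{\ell_0}\sum_{i=0}^d(-2)^i\binom{\ell-\ell_0}i
\]
equals $(-1)^\ell$. For integers $0\le\ell\le N$ we have $|q(\ell)|\le2^N\sum_i\binom{2N}i\le8^N$. As a function on $\{\pm1\}^N$, $q(\ell)$ is therefore a combination of the $y_J$ with $|J|\le d$, with coefficients at most $8^N$ in modulus.

Define $G:=1-(-1)^\ell q(\ell)$. It vanishes wherever $|\sum_jy_j|\le\delta N$. Multiplication by $(-1)^\ell$ replaces each $J$ by its complement, so $G-1$ involves only $y_J$ with $|J|\ge(1-\delta)N$. By \eqref{walsh},
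\[
|\widehat{G-1}(n)|\le16^N(5/\sqrt B)^{(1-\delta)N}\le B^{-\alpha N}.
\]
Thus $F_N:=G*\chi_{B^{-N}}$ satisfies \eqref{RS}.

Suppose that $x$ is $b$-normal, hence $B$-normal, and lies in $\supp F_N$ for infinitely many $N$. For these $N$ there are points $x_N$ with $|x_N-x|\le2B^{-N}$ and $|\sum_{j<N}y(B^jx_N)|>\delta N$. Since $|B^jx_N-B^jx|\le2B^{j-N}$, the points $B^jx_N$, $j<N$, equidistribute as $N\to\infty$. As $y$ is Riemann integrable, it follows that $|\int y|\ge\delta$. But $|\int y|\le5/\sqrt B<\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}(a)}

As before, we may assume that $\phi(n)\to0$. Choose $0<\beta<\alpha<\frac12$ such that $\phi(D)\ge D^{-\beta}$ for infinitely many $D$, and fix $\tau\in(\beta/\alpha,1)$.

Let $f\in C^\infty(\T)$ and $b\ge2$, and take $B,F_N$ from Lemma \ref{lem-RS}. Since $\widehat f$ decays rapidly, $f(F_N-1)$ also obeys the bound \eqref{RS}, with constants depending on $f$. For $D$ as above, take $N=\lfloor\tau\log_BD\rfloor$ and $p\geq A/(1-\tau)$. For $|n|\le D$ we use $\phi(|n|)\ge D^{-\beta}$. For $|n|>D$ we use $|n|B^{-N}\ge|n|^{1-\tau}$ and $\phi(|n|)\ge|n|^{-A}$. Together these give
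\[
\|fF_N-f\|_\phi\le CD^{\beta-\tau\alpha}\to0 .
\]

Start with $f_0=1$ and run through a sequence of bases in which every $b\ge2$ occurs infinitely often. We obtain smooth functions $f_k=f_{k-1}F_{N_k}$ with $N_k\ge k$ and $\|f_k-f_{k-1}\|_\phi\le4^{-k}$, where $F_{N_k}$ is built for the $k$th base. The limit is a non-zero distribution with coefficients $O(\phi(|n|))$. By Lemma \ref{lem-RS}, its support consists of absolutely non-normal numbers. An application of (T2) finishes the proof. \qed

\subsection{Proof of Theorem \ref{thmC}(b)}

Suppose that some $a_k$ is non-zero. Multiply the series by $2a_k^{-1}e(-kx)$ and take the real part. By (T2), this preserves the hypotheses. So we may assume that the series is real and that $a_0=2$.

\medskip\noindent\emph{A positive measure on the exceptional set.} With $\Phi$ as in (T4), put $\Psi(x)=\Phi(x)-x^2/2$. This is a $C^1$ function on $\mathbb R$, bounded below, with $\Psi(x+1)=\Psi(x)+x+\frac12$. Its greatest convex minorant $\Gamma$ satisfies the same functional equation. Hence $w:=\Psi-\Gamma\ge0$ is periodic and Lipschitz, and $\nu:=\Gamma''$ defines a probability measure on $\T$. Since $\Gamma$ is affine on each component of $\{w>0\}$, the function $w$ vanishes on $\supp\nu$.

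At a zero $x$ of $w$, convexity of $\Gamma$ gives $\Psi(x+t)+\Psi(x-t)-2\Psi(x)\ge0$. The corresponding second difference of $\Phi$ is then at least $t^2$. By (T4), the series does not converge to zero at $x$. Therefore
\begin{equation}\label{nonormal}
\supp\nu\text{ contains no absolutely normal number.}
\end{equation}

\noindent\emph{Regularity of $\nu$.} For $0<t<1$, write $\Delta f(x)=f(x+t)-f(x)$. The periodic function $\Delta\Gamma'$ equals $\nu((x,x+t])$ almost everywhere. Integration by parts gives
\[
\int_\T(\Delta w)'\,\Delta\Gamma'\,dx=\int\bigl(w(x+t)+w(x-t)-2w(x)\bigr)\,d\nu(x)\ge0 .
\]
In other words, $\|\Delta\Gamma'\|_2^2\le\int\Delta\Psi'\,\Delta\Gamma'$, and so $\|\Delta\Gamma'\|_2\le\|\Delta\Psi'\|_2$. For $\eps\in(0,1)$ we have $\sin^2z\le|z|^{2-2\eps}$ and $\sum_{n\neq0}|a_n|^2|n|^{-2\eps}<\infty$. Parseval's identity therefore yields
\begin{equation}\label{energy}
\int_\T\nu((x,x+t])^2\,dx\le t^2+\sum_{n\ne0}|a_n|^2\frac{\sin^2\pi nt}{\pi^2n^2}\le C_\eps t^{2-2\eps}.
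\end{equation}

\noindent\emph{Conclusion.} Fix $r\ge2$, $h\ge1$ and $\delta>0$, and write $A_n=A_n(\cdot;r,h)$. Apply Proposition \ref{prop-LD} with $R=1$ and any $b\ge4$ such that $b\not\sim r$. It shows that $\{|A_n|>\delta\}$ has Lebesgue measure at most $Ce^{-cn}$. On an arc of length $t=r^{-n}$, the function $A_n$ varies by at most $2\pi h/n$. For large $n$, Fubini's theorem, the Cauchy--Schwarz inequality and \eqref{energy} give
\[
\nu\{|A_n|>2\delta\}\le\frac1t\int_{\{|A_n|>\delta\}}\nu((x,x+t])\,dx\le C_\eps e^{-cn/2}r^{\eps n}.
\]
This is summable in $n$ when $\eps$ is small. By the Borel--Cantelli lemma, $\nu$-almost every point is absolutely normal, contradicting \eqref{nonormal}. \qed

\end{document}
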